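\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\N}{{\cal N}}
\newcommand{\B}{{\cal B}}
\newcommand{\E}{{\cal E}}
\newcommand{\I}{{\cal I}}
\newcommand{\e}{{\sf e}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Very flexible stability without flexible stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group is very flexibly stable if its almost actions on finite sets can be
corrected into actions after adding points, and flexibly stable if a
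negligible proportion of new points is enough. We show that these two
properties are different. More precisely, for every $\lambda\in[1,\infty]$,
we construct a very flexibly stable, finitely generated amenable group for
which the optimal enlargement factor is exactly $\lambda$. For $\lambda>1$,
the same groups separate the two properties for the Hilbert--Schmidt norm.
We also prove that a factor $3$ suffices for Baumslag's finitely presented
metabelian groups in positive characteristic.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group. For a nonempty finite set $X$, let
$d_X$ be the normalized Hamming distance on $\Sym(X)$. An {\it almost action}
of $G$ is a sequence of maps $\sigma_n:G\to\Sym(X_n)$ such that
$d_{X_n}(\sigma_n(gh),\sigma_n(g)\sigma_n(h))\to0$ for all $g,h\in G$. A {\it
correction} of it is a sequence of finite $G$-sets $W_n\supset X_n$ such
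that, for every $g\in G$,
$$
\frac{1}{|X_n|}\,\big|\{x\in X_n\;:\;gx\neq\sigma_n(g)x\}\big|\longrightarrow0\;.
$$
The {\it cost} of this correction is $\limsup|W_n|/|X_n|$. For
$\lambda\in[1,\infty]$, we call $G$ {\it $\lambda$-stable} if each of its
almost actions has a correction of cost at most $\lambda$. In the usual
terminology, the group $G$ is
\begin{itemize}
\item {\it stable} (in permutations) if one may always take $W_n=X_n$,
\item {\it flexibly stable} if it is $1$-stable,
\item {\it very flexibly stable} if it is $\infty$-stable.
\end{itemize}
The last two notions go back to Becker and Lubotzky \cite{BL}, see also
\cite{Ioana}. As far as we know, it has remained open since then whether they
coincide. We prove that they do not, and that all the intermediate properties
are distinct as well.

\begin{theo}\label{theo:main}
For every $\lambda\in[1,\infty]$, there exists a finitely generated,
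residually finite, amenable group $G_\lambda$ which is $\lambda$-stable and is
not $\lambda'$-stable for any $\lambda'<\lambda$. In particular, if
$\lambda>1$, then $G_\lambda$ is very flexibly stable but not flexibly stable.
\end{theo}

The same question arises for matrices. Let
$\|a\|_2=(\frac1d\Tr a^*a)^{1/2}$ for $a\in M_d(\CC)$. An {\it almost
representation} of $G$ is a sequence of maps $\varphi_n:G\to U(d_n)$ with
$\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\to0$. A correction is now a
sequence of unitary representations $\pi_n$ of $G$ on
$\CC^{D_n}\supset\CC^{d_n}$ such that
$\|\varphi_n(g)-q_n\pi_n(g)q_n\|_2\to0$ in $M_{d_n}(\CC)$, where $q_n$ is the
orthogonal projection on $\CC^{d_n}$. Its cost is $\limsup D_n/d_n$. This
defines {\it $\lambda$-HS-stability}, the cases $\lambda=1$ and
$\lambda=\infty$ being flexible and very flexible Hilbert--Schmidt stability.

\begin{theo}\label{theo:HS}
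For every $\lambda\in\;]1,\infty]$, the group $G_\lambda$ is
$\lambda$-HS-stable and is not $1$-HS-stable. Hence very flexible
Hilbert--Schmidt stability does not imply flexible Hilbert--Schmidt stability.
\end{theo}

The group $G_\lambda$, defined in Section \ref{sec:subshift}, is the
semidirect product by $\ZZ$ of the group of continuous maps from a subshift
$Z_\lambda$ to the alternating group on five letters. Every word of length $k$
of $Z_\lambda$ occurs in a periodic point, with a period which depends only on
$k$, and which is asymptotic to $\lambda k$ when $\lambda$ is finite. This
provides the corrections. On the other hand, $Z_\lambda$ contains an aperiodic
subshift near which no periodic orbit spends much more than a proportion
$1/\lambda$ of its time. This bounds their cost from below (see Subsection
\ref{subsec:lower}).

The upper bounds come from a general criterion, Theorem \ref{theo:criterion},
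which also applies to some classical groups. For a prime $p$, let
$$
\Gamma_p=\FF_p[u,u^{-1},(1+u)^{-1}]\rtimes\ZZ^2\;,
$$
where $\ZZ^2$ acts through the multiplications by $u$ and $1+u$. This is the
reduction modulo $p$ of Baumslag's metabelian group \cite{Baumslag}, and it is
finitely presented.

\begin{theo}\label{theo:Baumslag}
The group $\Gamma_p$ is $\lambda$-stable and $\lambda$-HS-stable, with
$\lambda=\frac32$ if $p=2$ and $\lambda=3$ otherwise.
\end{theo}

Here the short periods are supplied by the Frobenius map, which makes the
order of a unit modulo the $n$-th power of a polynomial grow only linearly
with $n$. Kemarsky, Paulin and Shapira \cite{KPS} used this fact to produce
periodic diagonal orbits which spend a definite proportion of their time near
a prescribed orbit. We use it in a similar way in Section \ref{sec:Baumslag}.

\medskip
Let us recall some earlier work. Stability in permutations was studied by
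Glebsky and Rivera \cite{GR} and by Arzhantseva and P\u aunescu \cite{AP}.
Surface groups are flexibly stable by Lazarovich, Levit and Minsky \cite{LLM},
and Bowen and Burton \cite{BB} related flexible stability to the existence of
nonsofic groups. Ioana \cite{Ioana} proved that the product of $\ZZ$ and a
nonabelian free group is not even very flexibly stable.

For amenable groups, stability amounts to the approximation of invariant
random subgroups by finite ones, by Becker, Lubotzky and Thom \cite{BLT}.
Hadwin and Shulman \cite{HS} had obtained the analogous criterion for traces.
Subsection \ref{subsec:realiz} adapts these two criteria to a given cost.
Levit and Lubotzky \cite{LL} applied the first one to metabelian groups. The
relation between the second one and the density of periodic measures for
automorphisms of compact abelian groups is due to Levit and Vigdorovich
\cite{LV} and to Eckhardt and Shulman \cite{ES}; see also Yaari \cite{Yaari}.
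Our obstruction is of the same nature. We replace the abelian normal subgroup
by a Boolean power of a finite simple group, as in \cite{NY}, which allows us
to start from any subshift.

\medskip
We do not know whether there are finitely presented groups as in Theorem
\ref{theo:main} with $\lambda>1$. Nor do we know whether the constants of
Theorem \ref{theo:Baumslag} can be lowered to $1$. In the Hilbert--Schmidt
case with $p=2$, this would imply that the periodic measures are dense among
the invariant measures of Ledrappier's shift.

\section{Corrections of a given cost}
\label{sec:general}

In this section, $G$ is a finitely generated amenable group and
$\lambda\in[1,\infty]$.

\subsection{Invariant random subgroups and traces}

An {\it invariant random subgroup} (IRS) of $G$ is a conjugation invariant
Borel probability measure on the compact space of subgroups of $G$, seen in
$\{0,1\}^G$. A {\it trace} is a positive definite, conjugation invariant map
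$\tau:G\to\CC$ with $\tau(1)=1$. We denote by $\pi_\tau$ its GNS
representation. The trace extends to a normal tracial state, still denoted by
$\tau$, on the von Neumann algebra generated by $\pi_\tau(G)$.

An almost action {\it converges} to an IRS $\mu$ if the law of
$\{g\in G:\sigma_n(g)x=x\}$, for $x$ uniform in $X_n$, weak-star converges to
$\mu$. An almost representation converges to a trace $\tau$ if
$\frac1{d_n}\Tr\varphi_n(g)\to\tau(g)$ for every $g$. In both cases,
convergent subsequences exist by compactness. We will use the following known
result.

\begin{theo}\label{theo:unique}
(1) If two almost actions $(\sigma_n)$ and $(\sigma'_n)$ of $G$ on the same
sets $X_n$ converge to the same IRS, then there exist $\beta_n\in\Sym(X_n)$
such that $d_{X_n}(\beta_n\sigma_n(g)\beta_n^{-1},\sigma'_n(g))\to0$ for every
$g\in G$.

(2) If two almost representations $(\varphi_n)$ and $(\varphi'_n)$ of $G$ with
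the same dimensions $d_n$ converge to the same trace, then there exist
$\beta_n\in U(d_n)$ such that
$\|\beta_n\varphi_n(g)\beta_n^{-1}-\varphi'_n(g)\|_2\to0$ for every $g\in G$.
\end{theo}

Assertion (1) is the theorem of Newman and Sohler \cite{NS} and Elek
\cite{Elek} on hyperfinite sequences of graphs, which applies since $G$ is
amenable; see \cite[\S6]{BLT}. For Assertion (2), the algebra generated by
$\pi_\tau(G)$ is hyperfinite by \cite{Connes}, so that its trace preserving
embeddings in an ultraproduct of matrix algebras are unitarily conjugate; see
\cite{HS}.

\subsection{Realizations}
\label{subsec:realiz}

\begin{defi}
An IRS $\mu$ is {\em $\lambda$-realizable} if there exist finite $G$-sets
$W^k$ and nonempty subsets $X^k\subset W^k$ such that
$\limsup|W^k|/|X^k|\leq\lambda$, that $|gX^k\triangle X^k|=o(|X^k|)$ for every
$g\in G$, and that the law of the stabilizer of a uniform point of $X^k$
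converges to $\mu$.

A trace $\tau$ is {\em $\lambda$-realizable} if there exist finite dimensional
unitary representations $\pi^k$ and nonzero orthogonal projections $q^k$ such
that $\limsup\dim\pi^k/\Tr q^k\leq\lambda$ and, for every $g\in G$,
$$
\Tr\,|\pi^k(g)q^k-q^k\pi^k(g)|^2=o(\Tr q^k)\;,\qquad
\frac{\Tr(q^k\pi^k(g))}{\Tr q^k}\longrightarrow\tau(g)\;.
$$
\end{defi}

The $\lambda$-realizable IRS form a closed convex set, and so do the
$\lambda$-realizable traces. Indeed, disjoint unions or direct sums with
suitable multiplicities give the rational convex combinations, and a diagonal
argument gives the limits.

A realization of $\mu$ yields an almost action converging to $\mu$: for each
$g$, extend the map $x\mapsto gx$ from $X^k\cap g^{-1}X^k$ to a permutation of
$X^k$. Likewise, a realization of $\tau$ yields an almost representation
converging to $\tau$, by taking a unitary factor in the polar decomposition of
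$q^k\pi^k(g)q^k$ on the range of $q^k$.

\begin{prop}\label{prop:realiz}
If every IRS of $G$ is $\lambda$-realizable, then $G$ is $\lambda$-stable. If
every trace of $G$ is $\lambda$-realizable, then $G$ is $\lambda$-HS-stable.
\end{prop}

\dem
Let $\Sigma$ be a finite symmetric generating set and let $(\sigma_n)$ be an
almost action. Call $n$ {\it $\epsilon$-good} if there is a finite $G$-set
$W\supset X_n$ with $|W|\leq(\lambda+\epsilon)|X_n|$, such that all but at
most $\epsilon|X_n|$ points $x\in X_n$ satisfy $sx=\sigma_n(s)x$ for every
$s\in\Sigma$. Asymptotic agreement on $\Sigma$ implies asymptotic agreement on
$G$. By a diagonal argument, it is therefore enough to prove that for every
$\epsilon>0$, every large $n$ is $\epsilon$-good.

If this fails, we may assume after extraction that no $n$ is $\epsilon$-good,
that $(\sigma_n)$ converges to an IRS $\mu$, and that $|X_n|$ is constant or
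tends to infinity. In the first case, a subsequence of $(\sigma_n)$ converges
pointwise to an action, which is a contradiction.

In the second case, let $(W^k,X^k)$ realize $\mu$, and let $k=k(n)$ tend to
infinity so slowly that $|X^k|=o(|X_n|)$. Let $(W_n,X'_n)$ be the disjoint
union of $\lfloor|X_n|/|X^k|\rfloor$ copies of $(W^k,X^k)$, together with
fewer than $|X^k|$ fixed points, added to both sets so that $|X'_n|=|X_n|$.
Then $|W_n|/|X'_n|\leq|W^k|/|X^k|$, and the induced almost action on $X'_n$
converges to $\mu$. By Theorem \ref{theo:unique}, we may identify $X'_n$ with
$X_n$ in such a way that $(W_n)$ is a correction of $(\sigma_n)$. Hence every
large $n$ is $\epsilon$-good, which is again a contradiction.

For almost representations, note that if $q_n\pi_n(s)q_n$ is asymptotically
unitary for every $s\in\Sigma$, then $q_n$ asymptotically commutes with each
$\pi_n(g)$. So it is again enough to control the generators. The rest of the
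proof is the same, with direct sums and trivial representations in place of
disjoint unions and fixed points.
\cqfd

\subsection{Extensions of locally finite groups}
\label{subsec:closing}

We now assume that $G=L\rtimes A$, where $L$ is locally finite and $A$ is
isomorphic to $\ZZ^d$.

\begin{defi}
A {\em closing sequence} consists of a F\o lner sequence $(S_k)$ of $A$,
finite index subgroups $B_k$ of $A$, finite subgroups $K_k$ of $L$ and
homomorphisms $r_k:L\to K_k$, such that
\begin{itemize}
\item $S_k$ injects in $A/B_k$,
\item for every $f\in L$, the proportion of $a\in S_k$ with $a^{-1}fa\in K_k$
tends to $1$,
\item $r_k$ is the identity on $K_k$, and $r_k(b^{-1}fb)=r_k(f)$ for all
$f\in L$ and $b\in B_k$.
\end{itemize}
Its {\em cost} is $\limsup\,[A:B_k]/|S_k|$.
\end{defi}

\begin{prop}\label{prop:closing}
Assume that there is a closing sequence of cost at most $\lambda$. Then every
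IRS carried by the subgroups of $L$, and every trace which vanishes outside
$L$, is $\lambda$-realizable.
\end{prop}

\dem
Extend $r_k$ to a homomorphism $LB_k\to K_k$ which is trivial on $B_k$. Given
a finite $K_k$-set $E$, consider the induced $G$-set $W^k=G\times_{LB_k}E$ and
its subset
$$
X^k=\{[a,x]\;:\;a\in S_k,\;x\in E\}\;.
$$
Then $|W^k|/|X^k|=[A:B_k]/|S_k|$. For $f\in L$ and $a,a'\in A$, we have
$$
f\,[a,x]=[a,r_k(a^{-1}fa)x]\;,\qquad a'\,[a,x]=[a'a,x]\;.
$$
Hence $X^k$ is invariant under $L$ and asymptotically invariant under $A$. A
given nontrivial element of $A$ lies outside $B_k$ for $k$ large, because
$(S_k)$ is F\o lner and $S_k$ injects in $A/B_k$. So a given element of $G-L$
has no fixed point in $W^k$ for $k$ large.

Let $H\subset L$ be a random subgroup whose law $\mu$ is an IRS of $G$. The
law of $H\cap K_k$ is invariant under conjugation by $K_k$. We may thus choose
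$E$ so that the law of the stabilizer of a uniform point of $E$ is within
$1/k$ of it in total variation. Let $\Phi$ be a finite subset of $L$. For a
proportion tending to $1$ of the elements $a\in S_k$, we have
$a^{-1}\Phi a\subset K_k$, and then
$$
\Phi\cap\Stab_G[a,x]=\Phi\cap a\Stab_{K_k}(x)\,a^{-1}\;.
$$
For $x$ uniform in $E$, the law of this set is within $1/k$ of the law of
$\Phi\cap aHa^{-1}$, which is that of $\Phi\cap H$. Hence $(W^k,X^k)$ realizes
$\mu$.

Let $\tau$ be a trace which vanishes outside $L$. We now take for $E$ a
unitary representation of $K_k$ whose normalized character is uniformly within
$1/k$ of the restriction of $\tau$ to $K_k$. Let $\pi^k$ be the induced
representation on $\bigoplus_{a\in A/B_k}aE$, and let $q^k$ be the projection
on $\bigoplus_{a\in S_k}aE$. The same formulas, together with
$\tau(a^{-1}fa)=\tau(f)$, show that $(\pi^k,q^k)$ realizes $\tau$.
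\cqfd

Let $\N$ be the set of finite index subgroups of $L$ which are normal in $G$.
For $N\in\N$, the group $G/N$ is virtually abelian, hence finitely presented.
So $\N$ is countable. Being stable under finite intersections, it contains a
nonincreasing cofinal sequence $(N_j)$. We consider two conditions.
\begin{enumerate}
\item[(A)] If $\tau$ is a trace and no $N\in\N$ fixes a nonzero vector of
$\pi_\tau$, then $\tau$ vanishes outside $L$.
\item[(B)] Every finite index subgroup of $L$ which is normalized by an
element of $G-L$ contains an element of $\N$.
\end{enumerate}

\begin{theo}\label{theo:criterion}
If $G$ satisfies (A) and (B) and has a closing sequence of cost at most
$\lambda$, then $G$ is $\lambda$-stable and $\lambda$-HS-stable.
\end{theo}

\dem
We check the assumptions of Proposition \ref{prop:realiz}.

Let $\tau$ be a trace, and let $e_j$ be the projection on the vectors of
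$\pi_\tau$ fixed by $N_j$. It is a strong limit of averages over finite
subgroups of $N_j$, and it commutes with $\pi_\tau(G)$. Thus the $e_j$ are
central projections, increasing to a central projection $e$, and
$$
\tau(g)=\tau\big((1-e)\pi_\tau(g)\big)+\lim_j\tau\big(e_j\pi_\tau(g)\big)\;.
$$
By (A), the first term is a nonnegative multiple of a trace which vanishes
outside $L$. Such a trace is $\lambda$-realizable by Proposition
\ref{prop:closing}. The map $g\mapsto\tau(e_j\pi_\tau(g))$ is a nonnegative
multiple of a trace of the virtually abelian group $G/N_j$. Such a trace is an
average of normalized finite dimensional characters, hence is $1$-realizable.
By closedness and convexity, $\tau$ is $\lambda$-realizable.

Let $\mu$ be an IRS, and let $\E$ be the invariant Borel set of subgroups $H$
such that $H\cap L$ has infinite index in $L$. If $\mu(\E)>0$, then
$g\mapsto\mu\{H\in\E:g\in H\}/\mu(\E)$ is a trace. Its GNS representation is
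contained in $\int_\E^\oplus\ell^2(G/H)\,d\mu(H)$. For $N\in\N$ and $H\in\E$,
all the orbits of $N$ in $G/H$ are infinite, so $N$ fixes no nonzero vector.
By (A), almost every $H\in\E$ is contained in $L$. It then follows from (B)
that almost every subgroup is contained in $L$ or contains some $N_j$.

By Proposition \ref{prop:closing}, closedness and convexity, it remains to
treat the case of an IRS of $G/N$, where $N\in\N$. Let $C$ be a finite index
subgroup of $A$ which acts trivially on $L/N$, and let $C_n$ be the group of
$n!$-th powers in $C$. It is central and of finite index in $G/N$. The image
of $\mu$ by $H\mapsto HC_n$ is an IRS of a finite quotient of $G$, hence is
$1$-realizable. The groups $HC_n$ decrease to $H$, since every subgroup of a
finitely generated virtually abelian group is closed in the profinite
topology. So these images converge to $\mu$.
\cqfd

\section{The groups associated with subshifts}
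\label{sec:subshift}

Let $F$ be the alternating group on five letters and let $c\in F$ be an
involution. The group $F$ is simple and nonabelian. Each of its nontrivial
irreducible characters $\chi$ satisfies $\chi(1)\geq3$ and $|\chi(c)|\leq1$.

\subsection{Definition and finite quotients}

Let $Z$ be a subshift over an alphabet with $\ell$ letters, with shift map
$T$, where $(Tz)_i=z_{i+1}$. Let $L$ be the group of continuous maps from $Z$
to $F$, which is locally finite. We define
$$
G_Z=L\rtimes\langle t\rangle\;,\qquad t^{-1}ft=f\circ T\;,
$$
where $t$ has infinite order. This group is amenable.

For a clopen subset $U$ of $Z$, let $L_U$ be the normal subgroup of $L$ of the
maps which are trivial outside $U$. Let $F_U\subset L_U$ consist of those
which are moreover constant on $U$, and let $c_U\in F_U$ be equal to $c$ on
$U$. For a closed subset $D$ of $Z$, let $L^D$ be the group of maps which are
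trivial on $D$. If $g\in Lt^n$, then
\begin{equation}\label{eq:conj}
gL_Ug^{-1}=L_{T^nU}\;,\qquad gL^Dg^{-1}=L^{T^nD}\;.
\end{equation}

\begin{lemm}\label{lem:normal}
The group $G_Z$ is finitely generated and satisfies (B). The finite index
normal subgroups of $L$ are the groups $L^D$ with $D$ finite, and
$L/L^D=F^D$. If the periodic points are dense in $Z$, then $G_Z$ is residually
finite.
\end{lemm}

\dem
Since $F$ is perfect, we have $[F_U,F_V]=F_{U\cap V}$. So $G_Z$ is generated
by $t$ and the groups $F_U$, where $U$ is given by the value of $z_0$.

Let $J$ be a finite index subgroup of $L$, normalized by $g\notin L$. Then
$J\langle g\rangle$ has finite index in $G_Z$ and meets $L$ in $J$.
Intersecting its normal core with $L$ gives (B).

Let $N$ be a normal subgroup of $L$, and let $D$ be the closed set on which
all its elements are trivial. If $z\notin D$, some $f\in N$ is constant and
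nontrivial on a clopen neighborhood $U$ of $z$. For every nonempty clopen
$V\subset U$, the commutators of $f$ with $F_V$ show that $N\cap F_V$ is
nontrivial, so that $F_V\subset N$. Hence $L_U\subset N$, and $N=L^D$ by
compactness. This group has finite index if and only if $D$ is finite.

Finally, if $D$ is a periodic orbit, then $G_Z/L^D$ is virtually cyclic, hence
residually finite. The last assertion follows.
\cqfd

In particular, $\N$ is the set of the groups $L^D$ with $D$ finite and
$T$-invariant.

\subsection{Vanishing of traces}

\begin{prop}\label{prop:vanish}
For every subshift $Z$, the group $G_Z$ satisfies (A).
\end{prop}

\dem
Let $\tau$ be as in (A). We write $g$ for $\pi_\tau(g)$. For $U$ clopen, let
$P_U$ be the projection on the vectors fixed by $L_U$. It lies in the center
of the von Neumann algebra generated by $L$. We have $P_\emptyset=1$ and
$P_{U\cup V}=P_UP_V$.

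A $\{0,1\}$-valued function on the clopen sets which satisfies these two
relations takes the value $1$ exactly on the clopen sets avoiding some closed
set. The spectral theorem thus gives a projection-valued measure $\e$ on the
compact metrizable space of closed subsets $D$ of $Z$, such that
$$
P_U=\e\{D\;:\;D\cap U=\emptyset\}\;.
$$
Its values commute with $L$. If $D_0$ is finite and $T$-invariant, then
$\e\{D:D\subset D_0\}$ is the projection on the vectors fixed by $L^{D_0}$,
which is zero by assumption. Hence $\e$ gives no mass to the family of finite
sets of periodic points.

We fix $g\in Lt^n$ with $n\neq0$, and we prove that $\tau(g)=0$.

\medskip\noindent{\bf Step 1: Removing the finite sets. }
By Equation \eqref{eq:conj}, we have $g\,\e(\B)g^{-1}=\e(T^n\B)$ for every
Borel family $\B$. If $\B$ and $T^n\B$ are disjoint, then
$$
\tau(\e(\B)g)=\tau\big(\e(\B)\,g\,\e(\B)\big)
=\tau\big(\e(\B)\,\e(T^n\B)\,g\big)=0\;.
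$$
A Borel family which contains no fixed point of $T^n$ is a countable disjoint
union of such families $\B$. A finite set $D$ with $T^nD=D$ consists of
periodic points. Therefore $\tau(g)=\tau(\e(\I)g)$, where $\I$ is the family
of infinite closed sets.

\medskip\noindent{\bf Step 2: Averaging over conjugates. }
Let $U_1,\dots,U_s$ be disjoint clopen sets whose union is disjoint from its
image by $T^n$. Let $\B$ be a Borel family of closed sets, each of which meets
at least $m$ of the $U_i$. We claim that
\begin{equation}\label{eq:decay}
|\tau(\e(\B)g)|\leq3^{-m}\;.
\end{equation}

Choose a finite clopen partition of each $U_i$, and let $K_i\subset L_{U_i}$
be the group of maps which are constant on its atoms. It is a power of $F$.
The $2s$ groups $K_i$ and $gK_ig^{-1}$ have disjoint supports, hence commute.
Let
$$
p_i=\frac1{|K_i|}\sum_{k\in K_i}k\;,\qquad
\Theta_i=\frac1{|K_i|}\sum_{k\in K_i}k^{-1}\,(gkg^{-1})\;.
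$$
These operators are self-adjoint and commute with each other. Let $\rho,\rho'$
be irreducible representations of $K_i$. By the Schur orthogonality relations,
the average of $\rho(k^{-1})\otimes\rho'(k)$ is zero if they are not
equivalent, and is the flip divided by $\dim\rho$ if they are equal. Since
$\dim\rho\geq3$ when $\rho$ is nontrivial, we get
$$
\Theta_i^2\leq p_i+\tfrac19(1-p_i)\;.
$$
For every $k\in K_1\cdots K_s$, we have $\tau(\e(\B)g)=\tau(\e(\B)k^{-1}gk)$.
Averaging over $k$ and using the Cauchy--Schwarz inequality gives
$$
|\tau(\e(\B)g)|^2=|\tau(\e(\B)\,\Theta_1\cdots\Theta_s\,g)|^2
\leq\tau\Big(\e(\B)\prod_{i=1}^s\big(p_i+\tfrac19(1-p_i)\big)\Big)\;.
$$
Along a refining sequence of partitions with mesh tending to zero, $p_i$
converges strongly to $P_{U_i}$. The limit of the right hand side is at most
$9^{-m}$, by the assumption on $\B$. This proves \eqref{eq:decay}.

\medskip\noindent{\bf Step 3: Conclusion. }
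Consider the cylinders defined by the coordinates in $[-r,r]$, and call such a
cylinder $U$ {\it displaced} if $U\cap T^nU=\emptyset$. Each of $T^nU$ and
$T^{-n}U$ meets at most $\ell^{|n|}$ cylinders. By greedy coloring, the
displaced cylinders split into $\kappa=2\ell^{|n|}+1$ classes, the union of
each class being disjoint from its image by $T^n$.

Fix $m\geq1$, and let $\I_r$ be the family of the sets $D\in\I$ which meet at
least $\kappa m$ displaced cylinders. It is a disjoint union of $\kappa$
families to which Step 2 applies, so that
$|\tau(\e(\I_r)g)|\leq\kappa\,3^{-m}$. Since $T^n$ has only finitely many
fixed points in $Z$, each $D\in\I$ belongs to $\I_r$ for all large $r$. Hence
$|\tau(g)|=|\tau(\e(\I)g)|\leq\kappa\,3^{-m}$. As $m$ is arbitrary,
$\tau(g)=0$.
\cqfd

\subsection{Subshifts with a prescribed closing cost}
\label{subsec:Z}

Fix a nonempty subshift $Y\subset\{1,2\}^\ZZ$ without periodic points, for
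instance the Thue--Morse subshift. It is infinite. For $n\geq1$, let
$$
\gamma(n)=\lfloor(\lambda-1)n\rfloor+1\quad\text{if }\lambda<\infty\;,\qquad
\gamma(n)=n^2\quad\text{if }\lambda=\infty\;.
$$
The map $\gamma$ is positive and nondecreasing, and
$(n+\gamma(n))/n\to\lambda$. Let $Z_\lambda\subset\{0,1,2\}^\ZZ$ be the
subshift defined by the following two rules:
\begin{itemize}
\item every subword without the letter $0$ occurs in $Y$,
\item for every subword $w\,0^j\,a$, where $w$ is nonempty and without $0$,
where $j\geq1$ and where $a$ is a nonzero letter, we have $j\geq\gamma(|w|)$.
\end{itemize}
It contains $Y$. We define $G_\lambda=G_{Z_\lambda}$. For $R\geq1$, let
$$
V_R=\{z\in Z_\lambda\;:\;z_0,\dots,z_{R-1}\neq0\}\;,\qquad
\theta_R=\sup_{n\geq R}\;\frac{n}{n+\gamma(n)}\;.
$$
The set $V_R$ is a clopen neighborhood of $Y$, and $\theta_R\to1/\lambda$ as
$R\to\infty$.

\begin{lemm}\label{lem:Z}
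(1) If a word $v$ of length $k$ occurs in $Z_\lambda$, then the sequence $z^v$
obtained by repeating $v\,0^{\gamma(k)}$, with a copy of $v$ starting at the
origin, belongs to $Z_\lambda$.

(2) The proportion of any periodic orbit of $Z_\lambda$ which lies in $V_R$ is
at most $\theta_R$.
\end{lemm}

\dem
(1) A subword of $z^v$ without $0$ is contained in a copy of $v$. A subword
$w\,0^ja$ as in the second rule is either contained in a copy of $v$, or
satisfies $j\geq\gamma(k)\geq\gamma(|w|)$.

(2) A periodic point is not in $Y$, hence contains the letter $0$. Unless it
is identically $0$, it is a concatenation of blocks $w\,0^j$, with $w$
nonempty and without $0$, and $j\geq\gamma(|w|)$. Such a block contributes no
visit to $V_R$ if $|w|<R$, and at most $|w|$ visits otherwise.
\cqfd

Assertion (1) shows that the periodic points are dense, so $G_\lambda$ is
residually finite. It also gives a closing sequence. Let
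$S_k=\{t^i:0\leq i<k\}$, let $B_k=\langle t^{k+\gamma(k)}\rangle$, and let
$K_k$ be the group of the maps $f\in L$ which depend only on
$z_0,\dots,z_{k-1}$. Define
$$
r_k(f)(z)=f(z^v)\;,\qquad\text{where }v=z_0\cdots z_{k-1}\;.
$$
This is a homomorphism, equal to the identity on $K_k$. It is invariant under
$B_k$, because all the points $z^v$ are fixed by $T^{k+\gamma(k)}$. If $f$
depends only on the coordinates in $[-r,r]$, then $t^{-i}ft^i\in K_k$ whenever
$r\leq i<k-r$. The cost of this closing sequence is $\lambda$.

By Lemma \ref{lem:normal}, Proposition \ref{prop:vanish} and Theorem
\ref{theo:criterion}, the group $G_\lambda$ is $\lambda$-stable and
$\lambda$-HS-stable.

\subsection{Lower bounds on the cost}
\label{subsec:lower}

We start with an estimate on fixed points, which is needed in order to reach
the exact constant.

\begin{lemm}\label{lem:fix}
Let $D$ be a finite set, and let $F^D$ act faithfully and transitively on a
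set $O$. Let $f\in F^D$ be equal to $c$ on a subset $I$ of $D$ and to $1$
elsewhere. Then the proportion of points of $O$ fixed by $f$ is at most
$\frac{3}{2(|I|+1)}$.
\end{lemm}

\dem
For $J\subset D$, let $p_J$ be the projection on the vectors of $\ell^2(O)$
fixed by the subproduct $F^J$. On an irreducible representation
$\bigotimes_{z\in D}\rho_z$, the normalized character of $f$ has modulus at
most $3^{-s}$, where $s$ is the number of $z\in I$ with $\rho_z$ nontrivial.
The number $3^{-s}$ is also the scalar by which
$\prod_{z\in I}(\frac13+\frac23p_{\{z\}})$ acts there. Expanding this product,
we see that the proportion of fixed points of $f$ is at most
$$
\sum_{J\subset I}\big(\tfrac23\big)^{|J|}\big(\tfrac13\big)^{|I|-|J|}\;
\frac{\Tr p_J}{|O|}\;.
$$
Here $\Tr p_J$ is the number of orbits of $F^J$. The kernel of the action of
$F^J$ on one of these orbits is a product of factors, hence is normal in
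$F^D$. It thus acts trivially on $O$, and is trivial. If the orbit has $N$
points, then $2^{|J|}$ divides $N!$, so that $N\geq|J|+1$. Therefore
$\Tr p_J\leq|O|/(|J|+1)$. With $m=|I|$, the above sum is at most
$$
\sum_{j=0}^m\binom mj\big(\tfrac23\big)^j\big(\tfrac13\big)^{m-j}\frac1{j+1}
=\frac{3\,(1-3^{-m-1})}{2(m+1)}\;.
$$
This proves the lemma.
\cqfd

The group $L^Y$ is normal in $G_\lambda$, so the Dirac mass at $L^Y$ is an
IRS. By Proposition \ref{prop:closing}, there is an almost action
$(\sigma_n)$, on sets $X_n$, which converges to it. Thus the proportion of
points fixed by $\sigma_n(g)$ tends to $1$ if $g\in L^Y$, and to $0$
otherwise.

\medskip\noindent{\bf Proof of Theorem \ref{theo:main}. }
It remains to show that every correction of $(\sigma_n)$ has cost at least
$\lambda$. Fix $R,m\geq1$, and let $V=V_R$. Since $Y$ is infinite, there are
disjoint clopen subsets $U_1,\dots,U_{m^2}$ of $V$, each meeting $Y$. Let
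$U_0=Z_\lambda-V$. In a finite $G_\lambda$-set $W$, call a point {\it typical}
if it is fixed by $c_{U_0}$ and moved by $c_{U_i}$ for every $i\geq1$. We
claim that the proportion of typical points of $W$ is at most
\begin{equation}\label{eq:typical}
\Big(1+\frac1m\Big)\theta_R+\frac3{2m}\;.
\end{equation}

For $x\in W$, Lemma \ref{lem:normal} gives a finite set $D(x)$ such that the
kernel of the action of $L$ on $Lx$ is $L^{D(x)}$. By Equation
\eqref{eq:conj}, we have $D(tx)=TD(x)$. As $W$ is finite, $D(x)$ consists of
periodic points. Let
$$
h(x)=\frac{|D(x)\cap V|}{|D(x)|}\;,
$$
with $h(x)=0$ if $D(x)$ is empty. By Lemma \ref{lem:Z} (2), the average of $h$
over each orbit of $t$, hence over $W$, is at most $\theta_R$.

If $x$ is typical, then $D(x)$ meets $U_1,\dots,U_{m^2}$, so that
$|D(x)\cap V|\geq m^2$. If moreover $|D(x)\cap U_0|\leq m$, then
$h(x)\geq m/(m+1)$. By Markov's inequality, these points make up a proportion
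at most $(1+\frac1m)\theta_R$ of $W$. The other typical points lie in orbits
of $L$ on which $|D(x)\cap U_0|>m$. In each of these orbits, the proportion of
points fixed by $c_{U_0}$ is at most $\frac3{2m}$, by Lemma \ref{lem:fix}.
This proves the claim.

Let $(W_n)$ be a correction of $(\sigma_n)$, of cost $\lambda'$. We have
$c_{U_0}\in L^Y$ and $c_{U_i}\notin L^Y$ for $i\geq1$. So $W_n$ contains at
least $(1-o(1))|X_n|$ typical points, and $1/\lambda'$ is bounded above by
\eqref{eq:typical}. Letting $m$ and $R$ tend to infinity gives
$\lambda'\geq\lambda$.
\cqfd

\noindent{\bf Proof of Theorem \ref{theo:HS}. }
It remains to show that $G_\lambda$ is not $1$-HS-stable when $\lambda>1$.
Choose $R$ with $\theta_R<1$, and let $U_0=Z_\lambda-V_R$.

Let $\pi$ be a finite dimensional unitary representation of $G_\lambda$, with
normalized character $\chi$. The linear group $\pi(L)$ has finite exponent,
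hence is finite by Burnside's theorem. By Lemma \ref{lem:normal}, each
isotypic component of $\pi$ under $L$ has a type $\bigotimes_{z\in D}\rho_z$,
where $D$ is finite and the $\rho_z$ are nontrivial irreducible
representations of $F$. The operator $\pi(t)$ permutes these components, and
replaces $D$ by $TD$.

Let $\delta$ be the relative dimension of the sum of the components with
$D\neq\emptyset$. Averaging along the orbits of $t$ as above, we see that the
components with $\emptyset\neq D\subset V_R$ have total relative dimension at
most $\theta_R\,\delta$. For $U$ clopen, the normalized character of $c_U$ on
a component is $1$ if $D\cap U$ is empty, and lies in $[-\frac13,\frac13]$
otherwise. Hence $1-\chi(c_{U_0})\geq\frac23(1-\theta_R)\delta$ and
$1-\chi(c_{Z_\lambda})\leq\frac43\delta$, so that
\begin{equation}\label{eq:char}
1-\chi(c_{U_0})\geq\tfrac12(1-\theta_R)\big(1-\chi(c_{Z_\lambda})\big)\;.
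\end{equation}

The permutation matrices of $(\sigma_n)$ form an almost representation. If it
had a correction of cost $1$, the normalized characters $\chi_n$ of this
correction would satisfy $\chi_n(c_{U_0})\to1$ and
$\chi_n(c_{Z_\lambda})\to0$. This contradicts Equation \eqref{eq:char}.
\cqfd

\section{Baumslag's groups in positive characteristic}
\label{sec:Baumslag}

Let $L$ be the additive group of the ring $\FF_p[u,u^{-1},(1+u)^{-1}]$, and
let $A\simeq\ZZ^2$ be the multiplicative group generated by $u$ and $1+u$. We
write $\Gamma_p=L\rtimes A$, where the conjugate $a^{-1}fa$ is the product of
$a$ and $f$ in the ring. The elements of $\N$ are the nonzero ideals.

\medskip\noindent{\bf Proof of Theorem \ref{theo:Baumslag}. }
We check the assumptions of Theorem \ref{theo:criterion}. Let
$g\in\Gamma_p-L$, with image $a\neq1$ in $A$.

If $g$ normalizes a finite index subgroup $J$ of $L$, then the multiplication
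by $a$ induces an automorphism of $L/J$, of some finite order $n$. So $J$
contains the nonzero ideal $(a^n-1)L$. This is (B).

Let $\tau$ be as in (A), and let $\e$ be the spectral measure of the
restriction of $\pi_\tau$ to $L$, on the dual group of $L$. The argument of
Step 1 in the proof of Proposition \ref{prop:vanish} gives
$\tau(g)=\tau(\e(\B)\pi_\tau(g))$, where $\B$ is the set of characters of $L$
fixed by $a$. But $\e(\B)$ is the projection on the vectors fixed by
$(a-1)L\in\N$, which is zero. This is (A).

We finally construct a closing sequence. The polynomial $Q=u^2+u+1$ is coprime
to $u$ and $1+u$. Modulo $Q$, we have $u^3=1$ and $1+u=-u^2$. Hence the
subgroup $C$ of the elements of $A$ congruent to $1$ modulo $Q$ has index $3$
if $p=2$, and $6$ otherwise. Let
$$
S_k=\{u^i(1+u)^j\;:\;i,j\geq0,\;i+j<2p^k\}\;,\qquad
B_k=\{b^{p^k}\;:\;b\in C\}\;.
$$
Let $K_k$ be the group of polynomials of degree less than $2p^k$. It maps
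isomorphically onto $L/Q^{p^k}L$, which defines a homomorphism $r_k:L\to K_k$
equal to the identity on $K_k$. For $b\in C$, we have
$$
b^{p^k}-1=(b-1)^{p^k}\in Q^{p^k}L\;,
$$
so $r_k$ is invariant under $B_k$. The elements of $S_k$ are distinct elements
of $K_k$, hence are distinct modulo $B_k$.

The triangles $S_k$ form a F\o lner sequence. For every $f\in L$, there is an
$s\geq0$ such that $u^i(1+u)^jf\in K_k$ whenever $i,j\geq s$ and
$i+j<2p^k-s$. We have thus obtained a closing sequence. Its cost is
$$
\lim_{k\to\infty}\frac{[A:C]\,p^{2k}}{p^k(2p^k+1)}=\frac{[A:C]}2\;,
$$
which is $\frac32$ if $p=2$ and $3$ otherwise.
\cqfd

\end{document}
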